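\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\Ybar}{\bar Y}
\newcommand{\thetahat}{\hat\theta}

\begin{document}
\parindent=0pt
\parskip=5pt

\begin{center}
{\Large\bf Combining probability and nonprobability survey data without ignorability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

Methods for combining a nonprobability sample with a probability sample, including double robust (DR) methods based on machine learning, usually assume that participation is ignorable given the covariates recorded in both.
This assumption cannot be checked, and no learner can repair its failure.
We show that when the population means of many survey items are wanted, it can be replaced by randomisation of the questionnaire.
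The nonprobability sample answers all $p$ items, the probability sample answers $q$ items drawn at random, and participation may depend on every answer in an arbitrary way.
We construct a DR estimator whose mean squared error, averaged over all $p$ items, is bounded by the usual sampling terms plus a multiple of $D\lambda_{\lfloor q/9\rfloor+1}$.
Here $D$ is the mean squared error of the participation weights, and $\lambda_l\le 1/l$ is the $l$th eigenvalue of an observed matrix.
The bound holds for any probability design and any learners, and does not grow with $p$.
For every covariance matrix we prove a lower bound of the same form, which determines up to a constant factor how many questions are needed for root-$n$ accuracy.
For every distribution of categorical answers we prove that DR estimators with a randomised questionnaire are minimax up to a logarithmic factor.
We also give confidence intervals whose average coverage is guaranteed under no assumption about participation.
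In a worked example, one random question leaves less worst-case bias than any fixed list of about $p/5$ questions.

{\bf Keywords}: design-based inference; double robust; minimax estimation; nonignorable selection; questionnaire design; sample surveys.

\section{Introduction}

Volunteer panels can be asked many questions at little cost, but their answers may be unrepresentative, however large the panel \cite{Meng}.
The standard remedy is to adjust such a nonprobability sample (Sample B) using covariates $X$ that are also recorded in a probability sample (Sample A).
Chen, Li and Wu \cite{CLW} developed a double robust (DR) estimator for this purpose.
Seaman, Nyberg, Copas and Presanis \cite{SNCP} (henceforth, SNCP) showed that it remains asymptotically normal when its two nuisance functions are estimated by machine learning, with cross-fitting and at suitable rates.
Dagdoug and Haziza \cite{DH} review this line of work.

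These results protect against misspecified functional forms.
They still require ignorability: given $X$, participation must be unrelated to the outcome.
Whether this holds is the central difficulty in using nonprobability samples \cite{Wu}.
One response is to assume something else.
Kim and Morikawa \cite{KM} and Liu et al.\ \cite{Liu} use parametric nonignorable models, and Liu et al.\ identify nonparametric participation mechanisms as a problem for future research.
Lee, Morikawa and Kim \cite{LMK} leave the covariate effect unspecified, but need a logistic outcome effect, an exclusion restriction and a completeness condition.
A second response is sensitivity analysis \cite{HH}, which describes the bias but does not remove it.
A third is to measure the outcome in the probability sample too \cite{CBK}.

For a single outcome that is absent from Sample A, some untestable assumption is unavoidable.
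However, a survey usually has hundreds or thousands of items, and the cost of probability sampling limits how many of them Sample A can be asked.
We therefore ask whether a short probability survey can remove nonignorable bias from the items that it does \emph{not} contain.
We prove that it can, on average over items, and we determine how long that survey must be.
Two facts lie behind this.
First, whatever the participation mechanism, the vector of selection biases lies close to the leading principal components of the answers, which are observed in Sample B.
Second, the part of that vector along these components can be recovered from a few coordinates, if the coordinates are chosen at random.
The randomisation does the work of an exclusion restriction, because participation cannot depend specially on questions that are drawn afterwards.

Several ingredients have precedents.
Calibration on principal components \cite{CGS} requires the population totals of all the variables involved.
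Chang and Kott \cite{CK} use calibration variables that are assumed to be excluded from a response model.
Split questionnaires \cite{RG} put every item to some members of the probability sample.
Negative control outcomes have been used to remove or bound bias in many other outcomes under factor models \cite{GS,Zheng}.
Other authors treat the observed covariates, or the shift in distribution, as random by assumption \cite{AET,JR}.
We assume no factor model, and our randomness is supplied by the design.
Our main tool comes from randomised approximation of functions from point values \cite{WW,Krieg,CD}, and further borrowed arguments are credited where they are used.
To our knowledge, the guarantees below for arbitrary nonignorable participation, and their optimality, are new.

Section~\ref{s:dgm} sets out the sampling mechanisms, and Section~\ref{s:dr} defines the estimator and expands its error.
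Section~\ref{s:random} gives the randomised questionnaire and the main error bound.
Section~\ref{s:lower} shows that this bound is sharp for every covariance matrix, and Section~\ref{s:general} treats general response distributions and questionnaires.
Section~\ref{s:zero} dispenses with participation probabilities altogether.
Confidence intervals are constructed in Section~\ref{s:ci}.
A worked example and a discussion follow.
Proofs are in the Supplementary Materials.

\section{Assumed sampling mechanisms}
\label{s:dgm}

The finite population has $N$ individuals.
Individual $i$ has covariates $X_i$ and a vector $Y_i\in[0,1]^p$ of answers to $p$ items.
These values are fixed and follow no model.
We assume that an answer does not depend on the survey in which it is given, or on the other questions asked.
The target is $\Ybar=N^{-1}\sum_iY_i$.
For $f\in\mathbb R^p$, let $|f|$ be the Euclidean norm and let $\|f\|^2=|f|^2/p$.
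Thus $E\|\thetahat-\Ybar\|^2$ is the mean squared error of $\thetahat$ averaged over items.

Sample B is collected first.
Its inclusion indicators $R^B_i$ are independent Bernoulli variables with unknown probabilities $\pi^B_i>0$.
These probabilities are otherwise arbitrary, and may depend on $X_i$, on all of $Y_i$ and on unrecorded characteristics.
We observe $(X_i,Y_i)$ for the $n^B$ members of Sample B.

Next we draw a questionnaire of at most $q$ items, from a distribution that may depend on Sample B.
Sample A, with indicators $R^A_i$ and known inclusion probabilities $\pi^A_i>0$, is drawn by any design, independently of Sample B and of the questionnaire.
Its members report $X_i$ and their answers to the chosen items.

For any scalar or vector variable $Z$, write
\[
\Delta^A(Z)=\frac1N\sum_{i=1}^N\Big(\frac{R^A_i}{\pi^A_i}-1\Big)Z_i,
\qquad
\Delta^B(Z)=\frac1N\sum_{i=1}^N\Big(\frac{R^B_i}{\pi^B_i}-1\Big)Z_i .
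\]
Define the effective size $\nu_A$ of Sample A as the largest number such that
\begin{equation}
E\{\Delta^A(Z)^2\}\le \nu_A^{-1}N^{-1}\sum_iZ_i^2
\label{e:nuA}
\end{equation}
for every fixed scalar variable $Z$.
Under simple random sampling, $\nu_A$ is at least the sample size.
Under two-stage simple random sampling from clusters of equal size, it is at least the number of sampled clusters.
The effective size of Sample B is $\nu_B=N^2/\sum_i(1/\pi^B_i)$.

For cross-fitting, the population is divided into $K$ fixed folds, for example by region.
The fold of each sampled individual is known.

\section{DR estimator and its error expansion}
\label{s:dr}

Let $\hat m_i\in[0,1]^p$ be a prediction of $Y_i$ from $X_i$, made by any learner trained on the members of Sample B outside the fold of individual $i$.
Let $e_i=Y_i-\hat m_i$.
Let $\hat\pi^B_i>0$ be any estimate of $\pi^B_i$ calculated from Sample B and the covariates and design weights of Sample A.
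We do not require either estimate to be consistent.
For a $p\times p$ matrix $L$, define
\begin{equation}
\thetahat(L)=\frac1N\sum_{i=1}^N\left\{\frac{R^A_i}{\pi^A_i}(\hat m_i+Le_i)+\frac{R^B_i}{\hat\pi^B_i}(I-L)e_i\right\}.
\label{e:est}
\end{equation}
This can be calculated whenever the columns of $L$ for the unasked items are zero.
The estimator $\thetahat(0)$ is the DR estimator studied by SNCP, applied to each item.
In general, $\thetahat(L)$ is the DR estimator with outcome predictions $h_i=\hat m_i+Le_i$.

Let $\omega_i=(n^B/N)(1/\hat\pi^B_i-1/\pi^B_i)$ be the error in the weight of individual $i$, on the scale where weights average about one.
Define
\[
b=\frac1{n^B}\sum_iR^B_i\omega_ie_i,\qquad
D=\frac1{n^B}\sum_iR^B_i\omega_i^2,\qquad
\hat\Sigma=\frac1{p\,n^B}\sum_iR^B_ie_ie_i^\top ,
\]
with all three equal to zero if Sample B is empty.
Since $Y_i=h_i+(I-L)e_i$, we have the exact expansion
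\begin{equation}
\thetahat(L)-\Ybar=\Delta^A(\hat m)+L\Delta^A(e)+(I-L)\Delta^B(e)+(I-L)b .
\label{e:expand}
\end{equation}
The first three terms are sampling errors, and we call the last the `selection term'.
The role of ignorability and of the rate condition in SNCP is to make $b$ negligible.
Without them, $b$ need not shrink as the samples grow.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the observed matrix $\hat\Sigma$.
Their sum is at most one, so $\lambda_l\le1/l$.
Fix $1\le r<p$, and let $H$ be the orthogonal projection onto the span of $r$ leading eigenvectors.
For any unit vector $v$ with $Hv=0$, the Cauchy--Schwarz inequality gives $(v^\top b)^2\le Dp\,v^\top\hat\Sigma v\le Dp\lambda_{r+1}$.
Hence
\begin{equation}
\|(I-H)b\|^2\le D\lambda_{r+1}.
\label{e:key}
\end{equation}
We would therefore like to take $L=H$, but that would require asking every item.
The next section imitates $H$ with a random matrix that has few nonzero columns.

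\section{Random choice of questions}
\label{s:random}

Suppose $q\ge9r$.
Write $H=UU^\top$, where $U$ is $p\times r$ with orthonormal columns and rows $u_1^\top,\ldots,u_p^\top$.
The questionnaire is drawn in two stages, and an item drawn more than once is asked only once.

The first stage is the sampling scheme of Chkifa and Dolbeault \cite{CD}, which randomises the barrier method of \cite{BSS}.
Set $G_0=rI_r$.
For $t=1,\ldots,4r$, calculate
\[
C_t=(G_{t-1}-\tfrac12I_r)^{-1},\qquad
w_{tj}=\frac{u_j^\top C_t^2u_j}{\tr\,C_t-1}-u_j^\top C_tu_j .
\]
Draw item $j_t$ with probability proportional to $\max(w_{tj},0)$, and set $c_t=1/w_{tj_t}$ and $G_t=G_{t-1}-\frac12I_r+c_tu_{j_t}u_{j_t}^\top$.
For $f\in\mathbb R^p$, let $L_0f=U\hat\beta$, where $\hat\beta$ minimises $\sum_tc_t(f_{j_t}-u_{j_t}^\top\beta)^2$.

The second stage removes the bias of $L_0$.
Draw $j_{4r+1},\ldots,j_q$ independently, giving item $j$ probability $H_{jj}/r$.
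With $H_{\cdot j}$ denoting the $j$th column of $H$, put
\[
\hat Hf=\frac r{q-4r}\sum_{t=4r+1}^q\frac{H_{\cdot j_t}}{H_{j_tj_t}}f_{j_t},
\qquad L=L_0+\hat H(I-L_0).
\]
The vector $Lf$ depends on $f$ only through the chosen items.
Let $E_L$ denote expectation over the questionnaire with the samples held fixed.

\begin{lemma}
\label{l:L}
The construction is well defined.
With $\kappa=5r/(q-4r)\le1$, every $f\in\mathbb R^p$ satisfies
\[
E_L(Lf)=Hf,\qquad E_L\|(L-H)f\|^2\le\kappa\|(I-H)f\|^2 .
\]
\end{lemma}

From now on, $\thetahat$ denotes $\thetahat(L)$ with this $L$, unless stated otherwise.

\begin{theorem}
\label{t:main}
For every population, all positive participation probabilities, every design for Sample A and all learners as in Section~\ref{s:dr},
\begin{equation}
\big\{E\|\thetahat-\Ybar\|^2\big\}^{1/2}\le\frac2{\sqrt{\nu_A}}+\sqrt{\frac{2K}{\nu_B}}+\sqrt{2E(D\lambda_{r+1})}.
\label{e:main}
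\end{equation}
In addition,
\begin{equation}
\big\{E\|\thetahat-\Ybar\|^2\big\}^{1/2}\le\frac1{\sqrt{\nu_A}}+\big\{2E\|\thetahat(0)-\Ybar\|^2\big\}^{1/2}.
\label{e:safe}
\end{equation}
\end{theorem}

Inequality~(\ref{e:safe}) shows that the root-$n$ rate is kept whenever the usual DR estimator attains it.
Inequality~(\ref{e:main}) applies when that estimator fails.
Taking $r=\lfloor q/9\rfloor$ gives $\lambda_{r+1}\le9/q$, and so, with a universal constant,
\[
E\|\thetahat-\Ybar\|^2=O\Big(\frac1{\nu_A}+\frac K{\nu_B}+\frac{E(D)}q\Big).
\]
Even for the crude choice $\hat\pi^B_i=n^B/N$, we have $E(D)\le1+\{1+E(n^B)\}/\nu_B$ (Appendix~\ref{a:main}).
The ratio $E(n^B)/\nu_B$ is the design effect of the true weights.
Thus, if this design effect is bounded, $\thetahat$ is consistent as $\nu_A$, $\nu_B$ and $q$ grow, even when $q/p$ tends to zero.

The bound is much smaller when items share a few underlying traits.
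Suppose the residuals in Sample B are the sum of a signal of rank $r$ and noise whose sample second-moment matrix has operator norm $O(1+p/n^B)$, as is typical of independent bounded noise.
Weyl's inequality then gives $\lambda_{r+1}=O(1/p+1/n^B)$.
So $9r$ questions suffice for a selection term with mean square $O(D/p+D/n^B)$.

We can also say which items remain biased.
By Lemma~\ref{l:L}, the selection term for item $j$ has mean $\{(I-H)b\}_j$ over the questionnaire.
This is an average product of the weight error and the part of item $j$ that the leading components leave unexplained.
By~(\ref{e:key}), it exceeds $\epsilon$ in magnitude for at most $pD\lambda_{r+1}/\epsilon^2$ items.
In the setting just described, with $D$ bounded and $n^B\ge p$, this number does not grow with $p$.

\section{Lower bound for a given covariance matrix}
\label{s:lower}

To study optimality, we use the large-population version of the problem in which Sample B is so large that its distribution $P$ is known.
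Sample A consists of $n$ independent draws from the population distribution $Q$, and the target is $E_QY$.
All that is known about participation is that
\begin{equation}
dQ/dP=1+u,\qquad |u|\le\delta,
\label{e:class}
\end{equation}
for a given $0<\delta\le1/2$.
This is a version of the marginal sensitivity model \cite{Tan}, and $\delta^2$ plays the role of $D$.
Let $R^*$ be the minimax risk, i.e.\ the infimum, over random questionnaires and estimators, of the largest value of $E\|\thetahat-E_QY\|^2$ under~(\ref{e:class}).

In this section there are no covariates, all respondents answer the same $q$ or fewer items, and answers need not be bounded.
The $\lambda_l$ now denote the eigenvalues of $\Cov_P(Y)/p$, with $\lambda_l=0$ for $l>p$.

\begin{theorem}
\label{t:lower}
For every $P$ with finite second moments and $9\le q<p$,
\[
R^*\le2\delta^2\lambda_{\lfloor q/9\rfloor+1}+\frac3{2n}\sum_l\lambda_l .
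\]
For every normal $P$, whatever its covariance matrix, and every $q\ge1$,
\[
R^*\ge\max\Big\{\frac{\delta^2\lambda_{2q}}4,\ \frac{\lambda_1\min(\delta^2,1/n)}{64}\Big\}.
\]
The bound $\delta^2\lambda_{2q}/4$ holds even if items are chosen sequentially, with exact knowledge of the joint distribution under $Q$ of the items already chosen.
\end{theorem}

Suppose the items are scaled so that $\sum_l\lambda_l\le1$.
For $c>0$, let $r_c$ be the number of eigenvalues that exceed $c/(n\delta^2)$.
By Theorem~\ref{t:lower}, $9\max(r_c,1)$ questions always suffice for risk $(2c+3/2)/n$.
With at most $r_c/2$ questions and normal $P$, the risk exceeds $c/(4n)$.
In this sense, \emph{the number of questions needed for root-$n$ accuracy is the number of eigenvalues above the order $1/(n\delta^2)$}.
The two sampling terms in the theorem also have the same order when $n\delta^2\ge1$ and the first component explains a fixed share of the variance.

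\section{General response distributions}
\label{s:general}

For a particular non-normal $P$, nonlinear predictions can do better than the eigenvalues suggest.
For example, if the items are all the products of $k$ independent random signs, then $k$ questions determine every answer.
Gains may also come from giving different respondents different questionnaires, or from routing within an interview.
We now show that the DR form remains nearly optimal in all these cases.

Let $Z=(X,Y)$ take finitely many values, and retain model~(\ref{e:class}).
A questionnaire is now any function $s(Z)$ of the full response.
A `plan' assigns questionnaires $s_1,\ldots,s_n$ to the $n$ respondents.
Fix any nonempty collection of permitted plans, such as all those in which everyone reports $X$ and the same $q$ items.
Let $R^*$ be the minimax risk when a permitted plan is drawn at random before fieldwork and any estimator may be used.
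Let $R_{\rm DR}$ be the corresponding risk when the estimator must have the DR form
\begin{equation}
\frac1n\sum_{t=1}^nh_t(Z_t)+E_P\Big\{Y-\frac1n\sum_{t=1}^nh_t(Z)\Big\},
\label{e:drform}
\end{equation}
where each $h_t(Z)$ depends on $Z$ only through $s_t(Z)$, and the functions $h_t$ are drawn together with the plan.

\begin{theorem}
\label{t:general}
For every finitely supported $P$, every collection of permitted plans, every $n$ and every $0<\delta\le1/2$,
\[
R^*\le R_{\rm DR}\le456\log(2+n\delta^2)\,R^* .
\]
\end{theorem}

The factor does not depend on the number of items or of possible response patterns.
It is bounded when $\delta=O(n^{-1/2})$.
The theorem is in the spirit of the near-optimality of affine estimators in Gaussian problems \cite{Donoho} and of linear estimators under random designs with elliptical constraints \cite{PWX}.
Here the design is optimised as well, the data are categorical, and the constraint is pointwise.

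The outcome model should not, however, be trained in the usual way.
When all respondents share one random function $h$, the mean squared bias of~(\ref{e:drform}) is a quadratic form in $u$.
Its kernel is the average, over questionnaires, of the inner product between the residuals $Y-h$ at two response patterns.
Least squares minimises the trace of this kernel, whereas the worst-case bias is the maximum of the quadratic form.
Randomisation can spread the residuals over many directions, and so lower the maximum without lowering the trace.

\section{Zero or dependent participation probabilities}
\label{s:zero}

We return to the finite population.
Some individuals may never volunteer, and volunteers may recruit one another.
To allow for this, let Sample B be any fixed nonempty set.
Let $d$ be the distance, in the norm $\|\cdot\|$, from $\Ybar$ to the convex hull of the vectors $Y_i$ in Sample B.
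No set of nonnegative weights summing to one can have error below $d$.

Draw $j_1,\ldots,j_q$ independently and uniformly from the $p$ items, and let $\hat Y^A_j$ be the Horvitz--Thompson estimator of $\Ybar_j$ from Sample A.
Starting from equal weights $w^1_i=1/n^B$ on Sample B, apply the exponentiated gradient update \cite{KW}:
\[
a_t=\hat Y^A_{j_t}-\sum_iw^t_iY_{ij_t},\qquad
w^{t+1}_i\propto w^t_i\exp(2a_tY_{ij_t}),\qquad \sum_iw^{t+1}_i=1 .
\]
Let $\bar w=q^{-1}\sum_{t=1}^qw^t$ and $\thetahat_{\rm W}=\sum_i\bar w_iY_i$.

\begin{theorem}
\label{t:zero}
For every Sample B,
\[
\big\{E\|\thetahat_{\rm W}-\Ybar\|^2\big\}^{1/2}\le\sqrt2\,d+\sqrt{\frac{\log n^B}q}+\frac{1+\sqrt2}{\sqrt{\nu_A}} .
\]
\end{theorem}

Thus, if some weighting makes Sample B representative, however extreme its weights, then a good weighting can be found once $q$ is large relative to $\log n^B$.

\section{Confidence intervals}
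\label{s:ci}

The quantities $D$ and $d$ are unknown, but neither is needed for interval estimation.
Add to the questionnaire $q'$ `audit' items, drawn independently and uniformly and not used in calculating the estimator.
For each item $j$, let $c_j$ be a margin of error that could be calculated from Sample A if that item were asked, and that satisfies $\Pr(|\hat Y^A_j-\Ybar_j|>c_j)\le\alpha_1$, where $0<\alpha_1<1$.
By Chebyshev's inequality, $c_j=(\alpha_1\nu_A)^{-1/2}$ is always valid.
Define the score $S_j=|\thetahat_j-\hat Y^A_j|+c_j$.
Take $0<\alpha_2<1$ with $a=\lfloor\alpha_2(q'+1)\rfloor\ge1$, and let $\hat S$ be the $a$th largest of the $q'$ audit scores.
This is a conformal construction \cite{VGS}; calibration across questions has also been used for surveys simulated by language models \cite{HWW}.

\begin{theorem}
\label{t:audit}
For any estimator $\thetahat$, and however Sample B was obtained,
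\[
\frac1p\sum_{j=1}^p\Pr\big(|\thetahat_j-\Ybar_j|\le\hat S\big)\ge1-\alpha_1-\alpha_2 .
\]
With the Chebyshev margin, $E(\hat S^2)\le(6/\alpha_2)\{E\|\thetahat-\Ybar\|^2+2/(\alpha_1\nu_A)\}$.
\end{theorem}

The width of these intervals therefore shrinks at the rates in Theorems~\ref{t:main} and~\ref{t:zero}, while their validity requires neither ignorability nor positivity.

When the selection term is negligible, ordinary Wald intervals can be used for the estimator of Section~\ref{s:random}.
Consider a sequence of populations with $\nu_A\to\infty$ and with $r$ and $K$ fixed.
Let $v(Z)=\Var\{\Delta^A(Z)\}$, with $Z$ treated as fixed.
Let $h^0_i=\hat m_i+He_i$, and write $h_{\cdot j}$ and $h^0_{\cdot j}$ for the $j$th components of $h_i$ and $h^0_i$, regarded as survey variables.
Our first condition says that standard design-based inference works for bounded variables.

{\it Condition C1: The variance estimator $\hat v(Z)$ is a nonnegative quadratic form in the values of $Z$ in Sample A, and $E\hat v(Z)\le C\nu_A^{-1}N^{-1}\sum_iZ_i^2$ for a constant $C$.
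For every uniformly bounded sequence of fixed variables with $\liminf\nu_Av(Z)>0$, we have $\Delta^A(Z)/v(Z)^{1/2}\to N(0,1)$ in distribution and $\hat v(Z)/v(Z)\to1$ in probability.}

{\it Condition C2: $q\to\infty$, $\nu_A/\nu_B\to0$ and $\nu_AD\lambda_{r+1}=o_p(1)$.
Also, $\{\nu_Av(h^0_{\cdot J})\}^{-1}=O_p(1)$ when $J$ is an independent, uniformly drawn item.}

\begin{theorem}
\label{t:wald}
Let $T_j=(\thetahat_j-\Ybar_j)/\hat v(h_{\cdot j})^{1/2}$, and let $\Phi$ be the standard normal distribution function.
Under Conditions C1 and C2,
\[
\frac1p\sum_{j=1}^p\sup_x|\Pr(T_j\le x)-\Phi(x)|\to0 .
\]
\end{theorem}

The variable $h_{\cdot j}$ is observed throughout Sample A, even if item $j$ was not asked.
So asymptotic normality, with an ordinary survey variance estimator, holds for all but a vanishing fraction of the items.
If $\lambda_{r+1}$ is of order $1/p$, the condition on the weights is $D=o_p(p/\nu_A)$.
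With many items, this permits a degree of nonignorability that does not vanish.

\section{Worked example}
\label{s:example}

In the setting of Section~\ref{s:lower}, let $P$ be normal with unit variances and all correlations equal to $1/2$.
Table~\ref{tab} bounds the worst-case risk that remains as $n\to\infty$; the calculations are in Appendix~\ref{a:example}.
The third procedure asks one uniformly drawn item and shifts every Sample B mean by the discrepancy found for that item.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
Procedure & Worst-case risk as $n\to\infty$\\ \hline
Any fixed $q$ items, any estimator & $\ge\delta^2(1-q/p)/\{4(q+1)\}$\\
Any $q$ items, used as covariates under ignorability & $\ge\delta^2(1-q/p)/\{4(q+1)^2\}$\\
One random item, common shift & $\le\delta^2/p$\\
Any procedure with $q\le p/2$ & $\ge\delta^2/(8p)$
\end{tabular}
\caption{Squared selection bias, averaged over $p$ equicorrelated items.}
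\label{tab}
\end{table}

One random question has smaller worst-case bias than every fixed list of fewer than $(p-4)/5$ questions, so the randomisation is essential.
The second row shows that it is not enough to add the random items to $X$ and proceed as usual.
Regression on noisy indicators of a trait corrects only part of the selection on that trait.

The example also shows that averaging over items cannot be avoided.
For every random questionnaire of length $q$ and every estimator, some item has worst-case mean squared error at least $\delta^2(1-q/p)/4$.

\section{Discussion}

We have shown that a short probability survey with randomly chosen questions can correct nonignorable selection in a long nonprobability survey, and can measure the error that remains.
Machine learning still has a role, since better learners can reduce both $D$ and the residual eigenvalues.
However, the error bounds and the audit intervals do not depend on the learners being correct.

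The guarantees concern the collection of items.
An outcome of special importance should be asked in Sample A, because participation may depend on something specific to it.
The method also requires control of the Sample A questionnaire and comparable measurement in the two surveys.
Mode effects would not be covered by Theorem~\ref{t:main}, although the audit intervals would remain valid for the means as measured in Sample A.

Our results are theoretical, and the constants have not been optimised.
Their usefulness at realistic values of $p$ and $q$ should be assessed using surveys in which both samples answered every item.
We do not know whether the logarithm in Theorem~\ref{t:general} is necessary.
That theorem also takes $P$ as known and does not provide an efficient algorithm, so learning a nearly optimal nonlinear plan from a finite Sample B remains open.

\begin{thebibliography}{99}
\small
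\bibitem{AET} Altonji JG, Elder TE, Taber CR (2005). Selection on observed and unobserved variables. {\it J.\ Polit.\ Econ.} 113, 151--184.
\bibitem{BSS} Batson J, Spielman DA, Srivastava N (2012). Twice-Ramanujan sparsifiers. {\it SIAM J.\ Comput.} 41, 1704--1721.
\bibitem{CGS} Cardot H, Goga C, Shehzad MA (2017). Calibration and partial calibration on principal components when the number of auxiliary variables is large. {\it Statist.\ Sinica} 27, 243--260.
\bibitem{CK} Chang T, Kott PS (2008). Using calibration weighting to adjust for nonresponse under a plausible model. {\it Biometrika} 95, 555--571.
\bibitem{CLW} Chen Y, Li P, Wu C (2020). Doubly robust inference with nonprobability survey samples. {\it J.\ Amer.\ Statist.\ Assoc.} 115, 2011--2021.
\bibitem{CD} Chkifa MA, Dolbeault M (2023). Randomized least-squares with minimal oversampling and interpolation in general spaces. arXiv:2306.07435.
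\bibitem{CBK} \v{C}iginas A, Burakauskait\.e I, Kim JK (2026). Toward design-based inference for data integration. arXiv:2605.05930.
\bibitem{DH} Dagdoug M, Haziza D (2026). Machine learning methods for finite population parameter estimation in survey sampling. arXiv:2604.01160.
\bibitem{Donoho} Donoho DL (1994). Statistical estimation and optimal recovery. {\it Ann.\ Statist.} 22, 238--270.
\bibitem{Fan} Fan K (1953). Minimax theorems. {\it Proc.\ Natl.\ Acad.\ Sci.} 39, 42--47.
\bibitem{GS} Gagnon-Bartsch JA, Speed TP (2012). Using control genes to correct for unwanted variation in microarray data. {\it Biostatistics} 13, 539--552.
\bibitem{GL} Gill RD, Levit BY (1995). Applications of the van Trees inequality. {\it Bernoulli} 1, 59--79.
\bibitem{HH} Hartman E, Huang M (2022). Sensitivity analysis for survey weights. arXiv:2206.07119.
\bibitem{HWW} Huang C, Wu Y, Wang K (2025). Uncertainty quantification for LLM-based survey simulations. {\it Proc.\ ICML}.
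\bibitem{JR} Jin Y, Rothenh\"ausler D (2026). Augmented inverse hybrid weighting. arXiv:2608.00701.
\bibitem{KM} Kim JK, Morikawa K (2023). An empirical likelihood approach to reduce selection bias in voluntary samples. {\it Calcutta Statist.\ Assoc.\ Bull.} 75, 8--27.
\bibitem{KW} Kivinen J, Warmuth MK (1997). Exponentiated gradient versus gradient descent for linear predictors. {\it Inform.\ Comput.} 132, 1--63.
\bibitem{Krieg} Krieg D (2019). Optimal Monte Carlo methods for $L^2$-approximation. {\it Constr.\ Approx.} 49, 385--403.
\bibitem{LMK} Lee D, Morikawa K, Kim JK (2026). A semiparametric model approach to data integration under missing not at random. arXiv:2610.41937.
\bibitem{Liu} Liu Y, Yuan M, Li P, Wu C (2024). Statistical inference with nonignorable non-probability survey samples. arXiv:2410.02920.
\bibitem{Meng} Meng XL (2018). Statistical paradises and paradoxes in big data (I). {\it Ann.\ Appl.\ Stat.} 12, 685--726.
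\bibitem{Novak} Novak E (1992). Optimal linear randomized methods for linear operators in Hilbert spaces. {\it J.\ Complexity} 8, 22--36.
\bibitem{PWX} Pathak R, Wainwright MJ, Xiao L (2024). Noisy recovery from random linear observations: sharp minimax rates under elliptical constraints. {\it Ann.\ Statist.} 52.
\bibitem{RG} Raghunathan TE, Grizzle JE (1995). A split questionnaire survey design. {\it J.\ Amer.\ Statist.\ Assoc.} 90, 54--63.
\bibitem{SNCP} Seaman SR, Nyberg T, Copas A, Presanis AM (2025). Debiased machine learning for combining probability and nonprobability survey data. arXiv:2508.08948.
\bibitem{Tan} Tan Z (2006). A distributional approach for causal inference using propensity scores. {\it J.\ Amer.\ Statist.\ Assoc.} 101, 1619--1637.
\bibitem{VGS} Vovk V, Gammerman A, Shafer G (2005). {\it Algorithmic Learning in a Random World}. Springer.
\bibitem{WW} Wasilkowski GW, Wo\'zniakowski H (2007). The power of standard information for multivariate approximation in the randomized setting. {\it Math.\ Comp.} 76, 965--988.
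\bibitem{Wu} Wu C (2022). Statistical inference with non-probability survey samples. {\it Surv.\ Methodol.} 48, 283--311.
\bibitem{Zheng} Zheng J, Wu J, D'Amour A, Franks A (2022). Sensitivity to unobserved confounding in studies with factor-structured outcomes. arXiv:2208.06552.
\end{thebibliography}

\newpage
\begin{center}
{\Large\bf Supplementary Materials}
\end{center}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand\thesection{A\arabic{section}}
\renewcommand\theequation{A\arabic{equation}}

\section{Proof that $L$ imitates $H$ (Lemma~\ref{l:L})}

\subsection{First stage}

This subsection follows \cite{BSS,CD} and is included for completeness.
We show by induction that $G_t$ is positive definite with $\tr\,G_t^{-1}=1$.
This holds for $t=0$.
Suppose it holds for $t-1$, and let $y_l\in(0,1]$ be the eigenvalues of $G_{t-1}^{-1}$.
Then $C_t$ is positive definite, with eigenvalues $z_l$ satisfying $z_l=y_l+y_lz_l/2$.
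Put $a=\sum_ly_lz_l>0$.
Since $\sum_ly_l=1$, the Cauchy--Schwarz inequality gives
\[
\tr\,C_t=1+a/2,\qquad \tr\,C_t^2=a+\tfrac12\sum_ly_lz_l^2\ge a+a^2/2 .
\]
Because $\sum_ju_ju_j^\top=I_r$, it follows that
\begin{equation}
\sum_jw_{tj}=\frac{\tr\,C_t^2}{a/2}-\tr\,C_t\ge1+a/2\ge1 .
\label{e:w}
\end{equation}
So $j_t$ can be drawn, $c_t>0$, and $G_t$ is positive definite.
The Sherman--Morrison formula and the definition of $c_t$ give
\[
\tr\,G_t^{-1}=\tr\,C_t-\frac{u_{j_t}^\top C_t^2u_{j_t}}{1/c_t+u_{j_t}^\top C_tu_{j_t}}=1,
\]
which completes the induction.

Summing the updates gives $\sum_tc_tu_{j_t}u_{j_t}^\top=G_{4r}+rI_r\succeq rI_r$.
Hence the least squares fit is unique and $L_0H=H$.
Fitted values have a smaller weighted sum of squares than responses, so
\[
|L_0f|^2=|\hat\beta|^2\le r^{-1}\sum_tc_t(u_{j_t}^\top\hat\beta)^2\le r^{-1}\sum_tc_tf_{j_t}^2 .
\]
Given the earlier draws, $c_tf_{j_t}^2$ has mean at most $|f|^2/\sum_j\max(w_{tj},0)$, which is at most $|f|^2$ by~(\ref{e:w}).
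Therefore $E_L|L_0f|^2\le4|f|^2$.
Now $f-L_0f=(I-H)f-L_0(I-H)f$, and the two terms on the right are orthogonal.
Thus
\begin{equation}
E_L|f-L_0f|^2\le5|(I-H)f|^2 .
\label{e:pilot}
\end{equation}

\subsection{Second stage}

We have $|H_{\cdot j}|^2=H_{jj}$.
So, for fixed $g$, each of the independent vectors $rH_{\cdot j_t}g_{j_t}/H_{j_tj_t}$ has mean $Hg$ and mean squared length at most $r|g|^2$.
Hence $\hat Hg$ has mean $Hg$, and $E_L|(\hat H-H)g|^2\le r|g|^2/(q-4r)$.
Since $HL_0=L_0$,
\[
(L-H)f=(\hat H-H)(f-L_0f).
\]
Conditioning on the first stage and then applying~(\ref{e:pilot}) proves the lemma.

Because $(L-H)f$ has mean zero and $\kappa\le1$, we also obtain
\begin{equation}
E_L\|Lf\|^2\le\|f\|^2,\qquad E_L\|(I-L)f\|^2\le2\|(I-H)f\|^2 .
\label{e:contract}
\end{equation}

\section{Proof of the error bounds (Theorem~\ref{t:main})}
\label{a:main}

Given Sample B and any internal randomness of the learners, the variables $\hat m$ and $e$ are fixed, with entries bounded by one.
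Applying~(\ref{e:nuA}) to each item gives $E\|\Delta^A(\hat m)\|^2\le1/\nu_A$ and $E\|\Delta^A(e)\|^2\le1/\nu_A$.

Write $\Delta^B(e)$ as the sum of its contributions from the $K$ folds.
Given the indicators $R^B_i$ outside one fold, the residuals inside it are fixed, and the indicators inside it are independent.
That fold's contribution therefore has mean square at most $N^{-2}\sum_{i\in{\rm fold}}1/\pi^B_i$.
By the Cauchy--Schwarz inequality, $E\|\Delta^B(e)\|^2\le K/\nu_B$.

Given both samples, the vectors $\Delta^A(e)$, $\Delta^B(e)$ and $b$ are fixed, and $L$ has the distribution described in Section~\ref{s:random}.
By~(\ref{e:contract}) and~(\ref{e:key}), the four terms in~(\ref{e:expand}) thus have mean squares at most $1/\nu_A$, $1/\nu_A$, $2K/\nu_B$ and $2E(D\lambda_{r+1})$.
Minkowski's inequality gives~(\ref{e:main}).
Inequality~(\ref{e:safe}) follows in the same way from the identity
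\[
\thetahat(L)-\Ybar=L\Delta^A(Y)+(I-L)\{\thetahat(0)-\Ybar\}.
\]

Finally, if $\hat\pi^B_i=n^B/N$, then $D\le1+n^BN^{-2}\sum_iR^B_i(\pi^B_i)^{-2}$.
The bound on $E(D)$ stated in Section~\ref{s:random} follows from $E(n^BR^B_i)\le\pi^B_i\{1+E(n^B)\}$.

\section{Proof of the bounds for a given covariance matrix (Theorem~\ref{t:lower})}
\label{a:lower}

\subsection{Upper bound}

Let $r=\lfloor q/9\rfloor$, and construct $H$ and $L$ from $\Cov_P(Y)$.
Use the estimator $L\hat Y^A+(I-L)E_PY$, where $\hat Y^A$ is the sample mean.
Its error is $L(\hat Y^A-E_QY)-(I-L)b$, where now $b=\Cov_P(u,Y)$.
The argument for~(\ref{e:key}) gives $\|(I-H)b\|^2\le\delta^2\lambda_{r+1}$.
Also,
\[
E\|\hat Y^A-E_QY\|^2\le n^{-1}E_Q\|Y-E_PY\|^2\le\frac3{2n}\sum_l\lambda_l .
\]
The cross term has mean zero given $L$, so~(\ref{e:contract}) yields the upper bound.

\subsection{Selection term}

We reduce the problem to one with linear measurements, and then use a sphere prior as in the study of randomised approximation \cite{Novak}.
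Assume $\lambda_{2q}>0$ and, without loss of generality, $E_PY=0$.
Write $Y=AW$, where $A=\Cov_P(Y)^{1/2}$ and $W$ is standard normal.
For a unit vector $v$ in the range of $A$, define
\begin{equation}
dQ_v/dP=1+\delta\,\sign(v^\top W).
\label{e:Qv}
\end{equation}
Then $Q_v$ satisfies~(\ref{e:class}), and $E_{Q_v}Y=c_0\delta Av$, where $c_0=E|W_1|$ satisfies $c_0^2>1/2$.
For any set $S$ of items, $(v^\top W,Y_S)$ is normal under $P$, with a covariance matrix that depends on $v$ only through $(Av)_S$.
So the distribution of $Y_S$ under $Q_v$ is determined by $(Av)_S$.
Revealing $(Av)_j$ whenever item $j$ is chosen can therefore only help the analyst.

Let $v$ be uniform on the unit sphere of the span $V$ of $2q$ leading eigenvectors, and condition on any randomisation used by the analyst.
By orthonormalising, and revealing further directions if necessary, we may suppose that the analyst observes $f_1^\top v,\ldots,f_q^\top v$.
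Here the $f_t$ are orthonormal in $V$, and each depends only on earlier observations.

Let $v_t$ be the component of $v$ orthogonal to $f_1,\ldots,f_t$.
By induction and rotational invariance, given the first $t$ observations, $v_t$ is uniform on a centred sphere in a subspace of dimension $2q-t$.
Hence $E|v_{t+1}|^2=\{1-1/(2q-t)\}E|v_t|^2$, and so $E|v_q|^2=1/2$.
The posterior mean of $v_q$ is zero.
The Bayes risk is therefore at least
\[
c_0^2\delta^2E\|Av_q\|^2\ge c_0^2\delta^2\lambda_{2q}/2\ge\delta^2\lambda_{2q}/4 .
\]

\subsection{Sampling term}

Assume $\lambda_1>0$.
Let $v$ be a leading unit eigenvector, and use~(\ref{e:Qv}) for $v$ and $-v$, with $\delta$ replaced by $\epsilon=\min\{\delta,1/(4\sqrt n)\}$.
Even if all items are asked, the Kullback--Leibler divergence between the two sample distributions is
\[
n\epsilon\log\frac{1+\epsilon}{1-\epsilon}\le\frac{8n\epsilon^2}3\le\frac16 .
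\]
By Pinsker's inequality, their total variation distance is at most $1/2$.
The two means are $\pm\mu$, with $\|\mu\|^2=c_0^2\epsilon^2\lambda_1$.
Since $\|x-\mu\|^2+\|x+\mu\|^2\ge2\|\mu\|^2$ for all $x$, the average of the two risks is at least $\|\mu\|^2/2\ge\lambda_1\min(\delta^2,1/n)/64$.

\section{Proof that the DR form is nearly minimax (Theorem~\ref{t:general})}

The inequality $R^*\le R_{\rm DR}$ is immediate.
We find a number $\rho$ such that $R_{\rm DR}\le3\rho/2$ and $R^*\ge\rho/(304\ell)$, where $\ell=\log(2+n\delta^2)$.

We work in the finite-dimensional space $L^2(P)$, with inner product $\langle\cdot,\cdot\rangle_P$ and norm $\|\cdot\|_P$.
We give $\mathbb R^p$ the inner product $\langle\cdot,\cdot\rangle$ associated with $\|\cdot\|$.
Adjoints and traces refer to these inner products.
Define $Tu=\Cov_P(u,Y)$, so that $E_QY=E_PY+Tu$ under~(\ref{e:class}).
For a given plan, let $\Pi_tu=E_P\{u\mid s_t(Z)\}-E_Pu$, which is an orthogonal projection, and let $\mathcal J=\sum_t\Pi_t$.

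\subsection{Duality}

An estimator of the form~(\ref{e:drform}) corresponds to linear maps $A_tu=\Cov_P(u,h_t)/n$.
These satisfy $A_t=A_t\Pi_t$, and every collection of such maps arises from some $h_1,\ldots,h_n$.
Moreover, $\tr(A_tA_t^*)=n^{-2}E_P\|h_t-E_Ph_t\|^2$.
Since $dQ/dP\le3/2$, the risk at $u$ is at most
\[
\Big\|\Big(T-\sum_tA_t\Big)u\Big\|^2+\frac32\sum_t\tr(A_tA_t^*).
\]
Let $\mathcal G$ be the set of covariance operators of centred random functions $g$ that have $Eg(z)^2\le\delta^2$ at every support point $z$.
This set is compact and convex.
It contains $u\otimes u$ whenever $|u|\le\delta$, as is seen by multiplying $u$ by a random sign.
For a rule $\xi$, consisting of a plan and maps $A_t$, define
\[
F(\xi,\Gamma)=\tr\Big\{\Big(T-\sum_tA_t\Big)\Gamma\Big(T-\sum_tA_t\Big)^*\Big\}+\sum_t\tr(A_tA_t^*).
\]
Then $R_{\rm DR}\le\frac32\inf_\mu\max_{\Gamma\in\mathcal G}\int F(\xi,\Gamma)\,d\mu(\xi)$, where $\mu$ ranges over finitely supported distributions on rules.
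The integral is affine in each of $\mu$ and $\Gamma$, and is continuous in $\Gamma$ on a compact convex set.
Under these conditions the minimax theorem \cite{Fan} allows the infimum and maximum to be exchanged.
Hence
\[
R_{\rm DR}\le\tfrac32\rho,\qquad \rho=\max_{\Gamma\in\mathcal G}\inf_\xi F(\xi,\Gamma).
\]

Take a random function whose covariance attains this maximum.
Add independent centred noise at each support point, so that every variance becomes exactly $2\delta^2$.
The resulting covariance operator $\Gamma$ is positive definite and has trace $2\delta^2$.
It dominates the maximiser, so $F(\xi,\Gamma)\ge\rho$ for every $\xi$.

For any permitted plan, put $M=(\Gamma^{-1}+\mathcal J)^{-1}$ and $A_t=TM\Pi_t$.
Then $T-\sum_tA_t=TM\Gamma^{-1}$, and so $F(\xi,\Gamma)=\tr\{TM(\Gamma^{-1}+\mathcal J)MT^*\}=\tr(TMT^*)$.
Therefore
\begin{equation}
\tr(TMT^*)\ge\rho\quad\mbox{for every permitted plan.}
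\label{e:allplans}
\end{equation}

\subsection{Prior on the participation mechanism}

Let $g$ be a centred normal random function with covariance operator $\Gamma/(64\ell)$.
Choose a continuously differentiable $\phi$ with $|\phi|\le\delta/2$, $0\le\phi'\le1$, and $\phi(x)=x$ for $|x|\le\delta/4$.
Put $u_g=\phi(g)-E_P\phi(g)$, where $\phi$ is applied pointwise.
Every $u_g$ satisfies~(\ref{e:class}), and the corresponding target is $\theta(g)=E_PY+T\phi(g)$.

Each $g(z)$ has the same normal distribution, with variance $\delta^2/(32\ell)$.
Hence
\[
\eta=\Pr\{|g(z)|>\delta/4\}\le e^{-\ell}=\frac1{2+n\delta^2}.
\]
In particular, $\gamma=E\phi'\{g(z)\}$ does not depend on $z$, and $\gamma\ge1-\eta\ge1/2$.
The prior mean of the derivative of $\theta(g)$ in a direction $f\in L^2(P)$ is thus $\gamma Tf$.

\subsection{Information bound}

The prior does not depend on the plan, so we may fix the plan and any further randomisation used by the analyst.
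The answer $s_t(Z_t)$ has density $1+\Pi_t\phi(g)\ge1/2$ with respect to its distribution under $P$.
Its Fisher information in direction $f$ is therefore at most
\[
2\|\Pi_t\{\phi'(g)f\}\|_P^2\le4\|\Pi_tf\|_P^2+4\|\{1-\phi'(g)\}f\|_P^2 .
\]
The last term has prior mean at most $4\eta\|f\|_P^2$.
Since $\Gamma$ has trace $2\delta^2$ and $n\delta^2\eta\le1$, we have $4n\eta\|f\|_P^2\le8\langle f,\Gamma^{-1}f\rangle_P$.

Let $V_f$ be the derivative, in direction $f$, of the log joint density of $g$ and the data.
Its second moment is the prior information plus the mean information in the data.
As $12\ell\ge8$,
\[
EV_f^2\le(64\ell+8)\langle f,\Gamma^{-1}f\rangle_P+4\langle f,\mathcal Jf\rangle_P\le76\ell\,\langle f,M^{-1}f\rangle_P .
\]
We finish with the van Trees argument \cite{GL}.
The sample space is finite, the prior is normal, and $\phi$ and $\phi'$ are bounded.
So integration by parts in $g$ gives, for any estimator $\thetahat$ and any $y\in\mathbb R^p$,
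\[
E\{\langle\thetahat-\theta(g),y\rangle V_f\}=\gamma\langle Tf,y\rangle .
\]
Taking $f=MT^*y$ and applying the Cauchy--Schwarz inequality yields
\[
E\langle\thetahat-\theta(g),y\rangle^2\ge\frac{\gamma^2}{76\ell}\langle y,TMT^*y\rangle .
\]
Summing over an orthonormal basis of $\mathbb R^p$ and using~(\ref{e:allplans}), we find that the Bayes risk is at least $\rho/(304\ell)$.
Hence $R_{\rm DR}\le3\rho/2\le456\,\ell R^*$.

\section{Proof of the bound for arbitrary Sample B (Theorem~\ref{t:zero})}

We use the relative entropy argument of \cite{KW}.
For weights $w$ on Sample B, write $\theta(w)=\sum_iw_iY_i$.
Choose $w$ with $\|\theta(w)-\Ybar\|=d$, and put $a_t^*=\hat Y^A_{j_t}-\theta_{j_t}(w)$.
Writing KL for the Kullback--Leibler divergence, Hoeffding's lemma gives
\begin{align*}
{\rm KL}(w\,\|\,w^t)-{\rm KL}(w\,\|\,w^{t+1})
&=2a_t\theta_{j_t}(w)-\log\sum_iw^t_ie^{2a_tY_{ij_t}}\\
&\ge2a_t(a_t-a_t^*)-a_t^2/2\ \ge\ a_t^2-2(a_t^*)^2 .
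\end{align*}
Since ${\rm KL}(w\,\|\,w^1)\le\log n^B$, it follows that $\sum_ta_t^2\le\log n^B+2\sum_t(a^*_t)^2$.
Given Sample A, item $j_t$ is uniform and independent of $w^t$.
Taking expectations over the items and using convexity therefore gives
\[
E\{\|\theta(\bar w)-\hat Y^A\|^2\mid\mbox{Sample A}\}\le\frac{\log n^B}q+2\|\theta(w)-\hat Y^A\|^2 .
\]
The result follows from $E\|\hat Y^A-\Ybar\|^2\le1/\nu_A$ and Minkowski's inequality.

\section{Proof that the confidence intervals are valid}

\subsection{Audit intervals (Theorem~\ref{t:audit})}

Let $J$ be a further independent, uniformly drawn item.
Given both samples and $\thetahat$, the score $S_J$ and the $q'$ audit scores are exchangeable.
If $S_J>\hat S$, then at most $a-1$ of the other scores are as large as $S_J$.
At most $a$ of the $q'+1$ scores can have this property, so $\Pr(S_J>\hat S)\le a/(q'+1)\le\alpha_2$.
When $S_J\le\hat S$ and $|\hat Y^A_J-\Ybar_J|\le c_J$, we have $|\thetahat_J-\Ybar_J|\le\hat S$.
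This proves the coverage statement.

Next, $a\hat S^2$ is at most the sum of the squared audit scores, and $q'/a\le2/\alpha_2$.
Hence $E(\hat S^2)\le(2/\alpha_2)E(S_J^2)$.
With the Chebyshev margin, the triangle inequality gives
\[
E(S_J^2)\le3\{E\|\thetahat-\Ybar\|^2+1/\nu_A+1/(\alpha_1\nu_A)\},
\]
which proves the bound on the width.

\subsection{Wald intervals (Theorem~\ref{t:wald})}

By~(\ref{e:expand}),
\[
\thetahat-\Ybar-\Delta^A(h^0)=(L-H)\Delta^A(e)+(I-L)\Delta^B(e)+(I-L)b .
\]
Given both samples, the right-hand side has mean squared norm at most
\[
3\{\kappa\|\Delta^A(e)\|^2+2\|\Delta^B(e)\|^2+2D\lambda_{r+1}\}.
\]
This is $o_p(1/\nu_A)$, by Appendix~\ref{a:main}, Condition C2 and $\kappa\to0$.
So its $J$th component is $o_p(\nu_A^{-1/2})$.

The variable $h-h^0=(L-H)e$ is independent of Sample A.
Condition C1 and Lemma~\ref{l:L} therefore give $E\hat v(h_{\cdot J}-h^0_{\cdot J})\le C\kappa/\nu_A$.
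Because $\hat v^{1/2}$ is a seminorm, $\hat v(h_{\cdot J})^{1/2}-\hat v(h^0_{\cdot J})^{1/2}=o_p(\nu_A^{-1/2})$.

For every $i$ we have $|h^0_{iJ}|\le1+(pH_{JJ})^{1/2}$, and $E(pH_{JJ})=r$.
Thus $\max_i|h^0_{iJ}|=O_p(1)$.
For each $c>0$, the convergences in Condition C1 are uniform over variables with $\max_i|Z_i|\le c$ and $\nu_Av(Z)\ge1/c$, since otherwise a sequence violating that condition could be selected.
Apply this conditionally on $J$ and $h^0$, and let $T^0_j=\Delta^A(h^0_{\cdot j})/v(h^0_{\cdot j})^{1/2}$.
We obtain $\hat v(h^0_{\cdot J})/v(h^0_{\cdot J})\to1$ in probability, and
\[
p^{-1}\sum_j\sup_x|\Pr(T^0_j\le x)-\Phi(x)|\to0 .
\]
Together with the two approximations above and Condition C2, this gives $T_J-T^0_J=o_p(1)$.
For every $j$ and $\epsilon>0$,
\[
\sup_x|\Pr(T_j\le x)-\Phi(x)|\le\sup_x|\Pr(T^0_j\le x)-\Phi(x)|+\Pr(|T_j-T^0_j|>\epsilon)+\epsilon .
\]
Averaging over $j$, taking limits and letting $\epsilon\to0$ completes the proof.

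\section{Calculations for the worked example}
\label{a:example}

Here $\Cov_P(Y)=(I+\mathbf1\mathbf1^\top)/2$, so $\lambda_1=(p+1)/(2p)$ and $\lambda_2=\cdots=\lambda_p=1/(2p)$.
The last row of Table~\ref{tab} follows from Theorem~\ref{t:lower}.
We use the notation of Appendix~\ref{a:lower}.
For a set $S$ of $q$ items and $j\notin S$,
\[
E_P(Y_j\mid Y_S)=\frac1{q+1}\sum_{l\in S}Y_l,\qquad
\Cov_P(Y_{S^c}\mid Y_S)=\frac12I+\frac1{2(q+1)}\mathbf1\mathbf1^\top .
\]

For the first row, take a unit vector $v$ with $(Av)_S=0$.
Then $Q_v$ and $Q_{-v}$ give the same distribution of $Y_S$, so every estimator has worst-case risk at least $c_0^2\delta^2\|Av\|^2$.
The maximum of $|Av|^2$ over such $v$ is the largest eigenvalue of $\Cov_P(Y\mid Y_S)$, which is at least $(p-q)/\{2(q+1)\}$.

For the second row, an estimator that is consistent under ignorability and uses the correct outcome regression has limit $E_Q\{E_P(Y\mid Y_S)\}$.
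Take $v=\mathbf1/\sqrt p$.
Then $E_{Q_v}Y=\beta\mathbf1$ with $\beta^2\ge\delta^2/4$, and each unasked item has limiting error $-\beta/(q+1)$, whatever the set $S$.

For the third row, $Lf=f_J\mathbf1$ with $J$ uniform, and $H=\mathbf1\mathbf1^\top/p$.
Hence $E_L\|(I-L)b\|^2=2\|(I-H)b\|^2\le2\delta^2\lambda_2=\delta^2/p$.

Finally, any random questionnaire omits some item $j$ with probability at least $1-q/p$.
Choose a unit vector $v$ with $(Av)_l=0$ for all $l\ne j$.
Then $(Av)_j^2$ is the conditional variance of $Y_j$ given the other items, which is at least $1/2$.
When item $j$ is omitted, $Q_v$ and $Q_{-v}$ cannot be distinguished.
The worst-case mean squared error for that item is therefore at least $(1-q/p)c_0^2\delta^2/2\ge\delta^2(1-q/p)/4$.

\end{document}
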